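\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cl}{cl}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{flc}{Finite local complexity}

\title[Rigidity of tilings and fault lines]{On the rigidity of tilings and fault lines in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider tilings of $\R^d$ by translates of finitely many bounded sets. By a theorem of Kenyon, a planar tiling of this kind has finite local complexity unless the union of the tile boundaries contains arbitrarily long line segments. We prove this dichotomy in every dimension and for arbitrary measurable tiles. The main step is a rigidity theorem: locally, the small translational perturbations of a tiling form a finite union of linear subspaces. It follows that a self-affine tiling has finite local complexity whenever all powers of its expansion map are irreducible. If rotations of the tiles are allowed, we show that infinite local complexity forces an arc of an orbit of a one-parameter group of isometries in the boundary of a tile. An example in $\R^3$ shows that fault lines cannot be replaced by fault planes.
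\end{abstract}

\maketitle

\section{Introduction}

For measurable sets $T_1,\dots,T_m\subset\R^d$ and an open set $U\subset\R^d$, let
\begin{equation}\label{eq:Z}
Z(U)=\Big\{(t_1,\dots,t_m)\in(\R^d)^m:\ \sum_{i=1}^m\1_{T_i+t_i}=1\text{ a.e.\ in }U\Big\}.
\end{equation}
If the sets $T_i$ tile $U$, then the elements of $Z(U)$ near the origin are the \emph{small perturbations} of this tiling. We will determine the structure of $Z(U)$ near the origin, with no regularity assumption on the tiles. The motivation comes from the following property of a tiling of $\R^d$ by translates of finitely many bounded sets, its \emph{prototiles}.

\begin{flc}
For every $R>0$, the tiling contains, up to translation, only finitely many patches of diameter at most $R$.
\end{flc}

This property is abbreviated FLC. It is a standing assumption in much of the theory of aperiodic and self-affine tilings, see for instance \cite{KS10}, but it is not automatic. The rows of the square tiling can be shifted against each other by arbitrary amounts, and such \emph{fault lines} also occur in tilings generated by substitutions \cite{FR08,Frank15}. The question is whether fault lines are the only way in which FLC can fail.

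In the plane, the answer was given by Kenyon \cite{Kenyon92} in 1992. For tiles that are closures of their interiors, he showed that every sufficiently small perturbation by isometries is an \emph{earthquake}: it slides the tiles along straight lines and circular arcs. He deduced that a planar tiling by translates of finitely many prototiles either has FLC, or the union of its tile boundaries contains arbitrarily long segments. If rotations are allowed, circles appear as a further possibility. The same paper contains an example showing that the planar description of small perturbations fails for $d>2$. The dichotomy has since been quoted for the plane only \cite{Frank15,FS14,LS19}, and to the best of our knowledge it has remained open whether it holds for $d\ge3$.

Several related results are known for special classes of tilings. Lagarias and Wang \cite{LW96} proved that tilings of the line by translates of one bounded region are periodic. Starting from a question on FLC, Frettl\"oh and Glazyrin \cite{FG09} showed that in a locally finite tiling of $\R^d$ by convex polytopes, every vertex of a tile is also a vertex of another tile. Sliding in planar tilings by one polygonal set is analysed in \cite{DGGM24}; see also \cite{DGGM26}. Closest to the present paper is the work of Greb\'ik, Greenfeld, Rozho\v{n} and Tao \cite{GGRT23}. They proved that a tiling of the $d$-dimensional torus by translates of a \emph{single} measurable set can be deformed into a tiling with rational shifts by moving every tile with a constant velocity.

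We show that motions with constant velocities account for all small perturbations, for any number of tiles and in any dimension. By Theorem~\ref{thm:linear} below, for every open set $U'$ with compact closure in $U$ there are linear subspaces $L_1,\dots,L_k$ of $(\R^d)^m$ such that
\begin{equation}\label{eq:intro}
Z(U)\subset L_1\cup\dots\cup L_k\subset Z(U')\qquad\text{near the origin.}
\end{equation}
Unlike Kenyon's planar description, this statement does not prescribe the shape of the interfaces between the moving parts. It implies that every sufficiently small perturbation of an FLC tiling extends to a linear motion through tilings which exists for all times (Corollary~\ref{cor:global}).

From \eqref{eq:intro} we obtain Kenyon's dichotomy in all dimensions. Theorem~\ref{thm:fault} states that \emph{a tiling of $\R^d$ by translates of finitely many bounded measurable sets either has FLC, or the union of its tile boundaries contains arbitrarily long segments}. In particular, FLC holds if no prototile has a segment in its boundary. For self-affine tilings there is also a criterion that does not refer to the tiles at all: FLC holds if no power of the expansion map has a nontrivial invariant subspace (Theorem~\ref{thm:selfaffine}).

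For tilings by \emph{congruent} copies of the prototiles our result is less complete. We show in Theorem~\ref{thm:rot} that the failure of FLC up to congruence forces an arc of an orbit of a one-parameter group of isometries in the boundary of a prototile. In the self-similar case this yields a fault line. We do not obtain a complete orbit in general, and we do not prove an analogue of \eqref{eq:intro} for rotations.

The proof of \eqref{eq:intro} uses the dilation argument that goes back to Tijdeman \cite{Tijdeman95} and also underlies \cite{GGRT23}. We need it in the form given by Kari and Szabados \cite{KSz20}. That argument concerns an equation for a single function. We produce such an equation by eliminating all tiles but one from a sequence of perturbations, and then proceed by an induction over the linear subspaces of $\R^d$.

Section~\ref{sec:notation} fixes the notation and contains a lemma on directional derivatives. Sequences of perturbations are studied in Section~\ref{sec:functions}, and \eqref{eq:intro} is derived in Section~\ref{sec:linear}. Section~\ref{sec:fault} is devoted to fault lines. Self-affine tilings and tilings by congruent copies are treated in Sections~\ref{sec:selfaffine} and~\ref{sec:rot}, and Section~\ref{sec:examples} contains three examples.

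\section{Notation and Preliminaries}\label{sec:notation}

We write $\langle x,y\rangle$ and $\|x\|$ for the inner product and the norm in $\R^d$, and $B(x,r)$ for the open ball. For $t=(t_1,\dots,t_m)\in(\R^d)^m$ we put $\|t\|=\max_i\|t_i\|$. The notation $U'\Subset U$ means that $U'$ is open and that its closure $\cl U'$ is a compact subset of $U$. Translations act by $\tau_af=f(\,\cdot-a)$. Functions are Borel measurable, and identities between them are understood almost everywhere or in the sense of distributions.

For a bounded measurable set $A$, we denote by $\partial A$ the support of the distributional gradient $\nabla\1_A$. This is a compact subset of the topological boundary of $A$. The two coincide if $A$ is the closure of its interior.

\subsection{Directional derivatives}
A \emph{list} is a finite sequence $E$ of nonzero vectors in $\R^d$; repetitions are allowed. We put
\[
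\partial_E=\prod_{e\in E}\partial_e,
\]
where $\partial_e$ is the derivative in direction $e$. For the empty list, $\partial_E$ is the identity. Given a linear subspace $V\subset\R^d$, a \emph{$V$-cylinder} is a set $Y+Y'$, where $Y$ and $Y'$ are open balls in $V$ and $V^\perp$, respectively.

\begin{lemma}\label{lem:elliptic}
Let $V\ne\{0\}$ be a linear subspace. Assume that for every unit vector $\xi\in V$ we are given a list $F_\xi$ of vectors in $V$, none of which is orthogonal to $\xi$. Then there are $\xi_1,\dots,\xi_r$ such that the following holds for every distribution $w$ on a $V$-cylinder $Y+Y'$ with $\partial_{F_{\xi_l}}w=0$, $l=1,\dots,r$.
\begin{enumerate}
\item[(i)] We have $\supp w=Y+S$ for some $S\subset Y'$.
\item[(ii)] If $w$ is a bounded integer-valued function, then for almost every $y'\in Y'$ the function $w(\,\cdot+y')$ is a.e.\ constant on $Y$.
\end{enumerate}
\end{lemma}

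\begin{proof}
The polynomial $q_\xi(\zeta)=\prod_{e\in F_\xi}\langle e,\zeta\rangle$ does not vanish at $\xi$. By compactness, finitely many of these polynomials, $q_{\xi_1},\dots,q_{\xi_r}$, have no common zero on the unit sphere of $V$. If $N$ exceeds their degrees, then
\[
q(\zeta)=\sum_{l=1}^r q_{\xi_l}(\zeta)^2\,\|\zeta\|^{2(N-\deg q_{\xi_l})}
\]
is homogeneous and positive on $V\setminus\{0\}$. Hence $q(\partial)$ is an elliptic operator on $V$, and $q(\partial)w=0$. We use the classical fact that distributions on $Y$ annihilated by an elliptic operator with constant coefficients are real-analytic functions; see \cite[Theorem~8.6.1]{Hormander}.

Assume that $w$ vanishes near $y_0+y_0'$. Let $\psi$ be a test function on $Y'$ supported in a sufficiently small neighbourhood $Y''$ of $y_0'$. The distribution $\varphi\mapsto w(\varphi\otimes\psi)$ on $Y$ is analytic and vanishes near $y_0$, so it is zero. Thus $w=0$ on $Y+Y''$, which proves (i).

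In the situation of (ii), Fubini's theorem, applied to a countable dense set of test functions on $Y$, shows that $q(\partial)w(\,\cdot+y')=0$ for almost all $y'$. For these $y'$, the integer-valued function $w(\,\cdot+y')$ agrees a.e.\ with a continuous function, which must be constant.
\end{proof}

\subsection{Tilings}\label{sub:tilings}
Let $P_1,\dots,P_p$ be bounded measurable sets of positive measure. After scaling, we may assume that they are contained in $B(0,1)$. Except in Section~\ref{sec:rot} and Example~3, a \emph{tiling} is a countable family $\cT=(T_i)$ of sets $T_i=P_{j(i)}+a_i$ such that $\sum_i\1_{T_i}=1$ a.e.\ in $\R^d$. We call $j(i)$ the \emph{type} and $a_i$ the \emph{position} of $T_i$. A \emph{patch} is a finite subfamily, and the \emph{skeleton} of $\cT$ is $\bigcup_i\partial T_i$.

By comparing volumes, the number of positions in a ball is bounded in terms of its radius. Hence $\cT$ has FLC if and only if every bounded set contains only finitely many of the vectors $a_i-a_k$. Since $P_j\cap(P_j+a)$ has positive measure for small $a$, there is an $\eta>0$ such that the positions of two different tiles of the same type are at least $\eta$ apart.

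We equip the set of all tilings with the topology of vague convergence of the counting measures of the positions, type by type. By the separation property and the continuity of translations in $L^1$, this is a compact metrizable space. The closure of the set of translates of $\cT$ is the \emph{hull} of $\cT$.

Explicitly, $\cT_n\to\cT$ means the following. Every tile $T_i$ of $\cT$ has, for large $n$, a counterpart $T_i+t_i^n$ of the same type in $\cT_n$, where $t_i^n\to0$. Moreover, for every $R$ and all large $n$, each tile of $\cT_n$ that meets $B(0,R)$ is the counterpart of a tile with $\|a_i\|<R+2$. The vectors $t_i^n$ will be called \emph{displacements}.

A convergent sequence is \emph{sorted} if for any two tiles $T_i,T_k$ of the limit, either $t_i^n=t_k^n$ for all large $n$, or $t_i^n\neq t_k^n$ for all large $n$. By a diagonal argument, every convergent sequence has a sorted subsequence. The first alternative defines an equivalence relation, and the union of the tiles in one equivalence class is called a \emph{plate}. The plates do not change when we pass to a further subsequence.

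\section{Translates of integer-valued functions}\label{sec:functions}

In this section we consider the equation $\sum_i\tau_{t_i}f_i=0$ for bounded integer-valued functions $f_i$. The second and the third paragraph of the next proof are a local version of an argument of Kari and Szabados \cite{KSz20}.

\begin{lemma}\label{lem:det}
Let $u^n\in(\R^d)^m$ be a sequence tending to $0$, such that $u_i^n\ne u_j^n$ for all $n$ and all $i\ne j$. Then there is a list $E$ of vectors in the linear span of the $u_i^n$ with the following property. If $U\subset\R^d$ is open and $g_1,\dots,g_m:\R^d\to\Z$ are bounded functions with
\begin{equation}\label{eq:g}
\sum_{i=1}^m\tau_{u_i^n}g_i=0\quad\text{in }U
\end{equation}
for all large $n$, then $\partial_Eg_i=0$ in $U$ for every $i$.
\end{lemma}

\begin{proof}
If $m=1$, then $g_1=0$ in $U$ and the empty list will do. Let $m\ge2$. For every $n$, choose $n\le n_1<\dots<n_m$ growing so fast that
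\[
2\sum_{l'>l}\|u^{n_{l'}}\|<\min_{i\ne j}\|u_i^{n_l}-u_j^{n_l}\|,\qquad l=1,\dots,m.
\]
For a permutation $\sigma$ of $\{1,\dots,m\}$ put $a_\sigma=a_\sigma(n)=\sum_lu^{n_l}_{\sigma(l)}$. These $m!$ vectors are pairwise different, as one sees by considering the first index at which two permutations differ. Let $b_\sigma=a_\sigma-a_{\mathrm{id}}$. Along a subsequence of the indices $n$, the unit vectors $b_\sigma/\|b_\sigma\|$, $\sigma\ne\mathrm{id}$, converge. We let $E$ be the list of their limits.

Now let $U$ and $g_1,\dots,g_m$ be given, let $N\ge1$ be an integer bound for all $|g_i|$, and fix $U'\Subset U$. We will apply a number of translations which is bounded in terms of $m$ and $N$, and whose lengths tend to $0$ as $n\to\infty$. For large $n$, the resulting identities are therefore all valid in $U'$. The translations generate a commutative ring. Applying Cramer's rule to the equations \eqref{eq:g} with the indices $n_1,\dots,n_m$, we get $p_1g_i=0$ for all $i$, where
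\[
p_q=\sum_\sigma\sgn(\sigma)\,\tau_{qa_\sigma},\qquad q=1,2,\dots
\]
Assume that $p_qg_i=0$, and let $\ell>m!N$ be a prime. All coefficients of $p_q^{\,\ell}-p_{q\ell}$ are divisible by $\ell$, so the values of $p_{q\ell}g_i$ are divisible by $\ell$. Their moduli do not exceed $m!N$, and hence $p_{q\ell}g_i=0$. With $M=(m!N)!$, all prime factors of $1+jM$ are larger than $m!N$. It follows that
\[
p_{1+jM}\,g_i=0,\qquad j=0,\dots,m!-1.
\]

Define elements $c_j$ of our ring by the polynomial identity $\prod_{\sigma\ne\mathrm{id}}(X-\tau_{Ma_\sigma})=\sum_jc_jX^j$. Then
\[
\sum_jc_j\,p_{1+jM}=\sum_{\sigma'}\sgn(\sigma')\,\tau_{a_{\sigma'}}\prod_{\sigma\ne\mathrm{id}}(\tau_{Ma_{\sigma'}}-\tau_{Ma_\sigma}),
\]
and only the term with $\sigma'=\mathrm{id}$ is nonzero. After one more translation we arrive at
\[
\prod_{\sigma\ne\mathrm{id}}\frac{1-\tau_{Mb_\sigma}}{M\|b_\sigma\|}\;g_i=0\quad\text{in }U'.
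\]
Letting $n\to\infty$ along the chosen subsequence gives $\partial_Eg_i=0$ in $U'$. As $U'\Subset U$ was arbitrary, the lemma is proved.
\end{proof}

It will be important that the list $E$ depends only on the sequence, and not on $U$ or on the functions.

\begin{proposition}\label{prop:span}
Let $f_1,\dots,f_m:\R^d\to\Z$ be bounded, let $U\subset\R^d$ be open, and let $L$ be a linear subspace of $(\R^d)^m$. Assume that there is a sequence $t^n\to0$ in $L$, with only finitely many terms in each proper subspace of $L$, such that $\sum_i\tau_{t_i^n}f_i=0$ in $U$ for all $n$. Then for every $U'\Subset U$ there is a $\delta>0$ such that
\[
\sum_{i=1}^m\tau_{t_i}f_i=0\quad\text{in }U'\qquad\text{for all }t\in L\text{ with }\|t\|<\delta.
\]
\end{proposition}

\begin{proof}
We say that an identity depending on $t\in L$, and possibly on $s\in\R$, holds \emph{locally} if for every $U'\Subset U$ it holds in $U'$ for all sufficiently small $s$ and $t$. Such identities are preserved by differentiation, by translations of length $O(|s|+\|t\|)$, and by averages of such translations.

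Let $V\subset\R^d$ be a linear subspace. Call $i$ and $j$ equivalent if $t_i-t_j\in V$ for all $t\in L$, and call the equivalence classes \emph{$V$-classes}. For $K\subset\{1,\dots,m\}$ put
\[
\Phi_K(t)=\sum_{i\in K}\tau_{t_i}f_i.
\]
We show by induction on $\dim V$ that there is a list $E_V$ of vectors in $\R^d\setminus V$ such that
\begin{equation}\label{eq:claim}
\partial_{E_V}\Phi_K(t)=0\quad\text{locally, for every $V$-class }K.
\end{equation}
For $V=\R^d$ the list is empty and there is only one class, so \eqref{eq:claim} is then the assertion of the proposition.

Fix $V$ and assume that \eqref{eq:claim} is known for all its proper subspaces. Choose an index $i(K)$ in each $V$-class $K$ and write $t_K=t_{i(K)}$. Let $\pi$ be the orthogonal projection onto $V^\perp$.

\emph{Step 1.} We find a list $G$ in $\R^d\setminus V$ such that, with the notation
\[
D_s=\prod_{e\in G}(1-\tau_{se}),\qquad g_{K,s}=D_s\Phi_K(0),
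\]
we have
\begin{equation}\label{eq:rigid}
D_s\Phi_K(t)=\tau_{\pi t_K}\,g_{K,s}\quad\text{locally, for every $V$-class }K.
\end{equation}
If $V=\{0\}$, this is true for the empty list. Let $V\ne\{0\}$. For a unit vector $\xi\in V$ put $W=V\cap\xi^\perp$. We split $E_W$ into the list $F_\xi$ of its vectors in $V\setminus W$ and the list $G_\xi$ of its vectors outside $V$. The lists $F_\xi$ satisfy the assumption of Lemma~\ref{lem:elliptic}. Let $\xi_1,\dots,\xi_r$ be given by that lemma, and let $G$ be the concatenation of $G_{\xi_1},\dots,G_{\xi_r}$.

A $V$-class $K$ is a union of $W$-classes for every $W\subset V$. The induction hypothesis therefore gives $\partial_{F_{\xi_l}}\partial_G\Phi_K(t)=0$ locally, for all $l$. Since $1-\tau_{se}=\int_0^s\tau_{s'e}\,\partial_e\,ds'$, the bounded integer-valued functions
\[
\Psi_{s,t}=\tau_{-t_K}D_s\Phi_K(t)=\sum_{i\in K}\tau_{t_i-t_K}D_sf_i
\]
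satisfy $\partial_{F_{\xi_l}}\Psi_{s,t}=0$ locally, for all $l$. Consider a $V$-cylinder $Y+Y'\Subset U$, choose $\delta>0$ such that these equations hold there for $|s|,\|t\|<\delta$, and fix such an $s$. Let $c(t,y')$ be the mean value of $\Psi_{s,t}(\,\cdot+y')$ over $Y$. By Lemma~\ref{lem:elliptic}~(ii), for each $t\in L$ with $\|t\|<\delta$,
\begin{equation}\label{eq:slice}
\Psi_{s,t}(y+y')=c(t,y')\in\Z\quad\text{for almost all }(y,y')\in Y\times Y'.
\end{equation}
The vectors $t_i-t_K$, $i\in K$, belong to $V$, so $c(t,y')$ is continuous in $t$ for every $y'$. For almost every $y'$, it is an integer for all $t$ in a countable dense subset of $\{t\in L:\|t\|<\delta\}$, and thus it does not depend on $t$. By \eqref{eq:slice}, we have $\Psi_{s,t}=\Psi_{s,0}=g_{K,s}$ in $Y+Y'$, and this function does not depend on $y$.

Every $U'\Subset U$ is covered by finitely many such cylinders. Hence, locally, $\Psi_{s,t}=g_{K,s}$ and $\partial_vg_{K,s}=0$ for all $v\in V$. As $t_K-\pi t_K\in V$, this proves \eqref{eq:rigid}.

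\emph{Step 2.} If $K\ne K'$ are $V$-classes, then $\{t\in L:\pi t_K=\pi t_{K'}\}$ is a proper subspace of $L$. After omitting finitely many terms, the sequence $(\pi t_K^n)_K$ therefore satisfies the assumption of Lemma~\ref{lem:det}. Let $E$ be the resulting list, which lies in $V^\perp\setminus\{0\}$. We sum \eqref{eq:rigid} over all $V$-classes and put $t=t^n$. Given $U'\Subset U$, this yields
\[
\sum_K\tau_{\pi t_K^n}\,g_{K,s}=D_s\sum_{i=1}^m\tau_{t_i^n}f_i=0\quad\text{in }U'
\]
for all small $s$ and all large $n$. By Lemma~\ref{lem:det}, $\partial_Eg_{K,s}=0$ locally, and \eqref{eq:rigid} shows that $\partial_ED_s\Phi_K(t)=0$ locally. Dividing each factor of $D_s$ by $s$ and letting $s\to0$, we get $\partial_E\partial_G\Phi_K(t)=0$ locally. So \eqref{eq:claim} holds for the concatenation $E_V$ of $E$ and $G$.
\end{proof}

\section{Small perturbations of tilings}\label{sec:linear}

\begin{theorem}\label{thm:linear}
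Let $T_1,\dots,T_m\subset\R^d$ be measurable, let $U\subset\R^d$ be open and $U'\Subset U$, and define $Z(U)$ and $Z(U')$ by \eqref{eq:Z}. Then there are $\ep>0$ and linear subspaces $L_1,\dots,L_k$ of $(\R^d)^m$, where $k\ge0$, such that for $\|t\|<\ep$,
\[
t\in Z(U)\implies t\in L_1\cup\dots\cup L_k\implies t\in Z(U').
\]
\end{theorem}

\begin{proof}
Consider all finite unions of linear subspaces, including the empty union, that contain the intersection of $Z(U)$ with some neighbourhood of $0$. The whole space is one of them. They are algebraic sets, so by Hilbert's basis theorem there is a minimal one, say $L_1\cup\dots\cup L_k$. We may assume that none of these subspaces is contained in another. The first implication then holds for small $t$.

Let $L$ be one of the $L_j$. A real vector space is not a finite union of proper subspaces. By minimality, it follows that every neighbourhood of $0$ contains a point of $Z(U)\cap L$ outside any given finite union of proper subspaces of $L$. We can thus choose inductively $t^n\in Z(U)\cap L$ with $\|t^n\|<1/n$, outside all proper subspaces of $L$ that are spanned by subsets of $\{t^1,\dots,t^{n-1}\}$. A proper subspace $H$ of $L$ then contains at most $\dim H$ terms of this sequence. Proposition~\ref{prop:span}, applied with $f_1=\1_{T_1}-1$ and $f_i=\1_{T_i}$ for $i\ge2$, shows that all sufficiently small $t\in L$ belong to $Z(U')$.
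\end{proof}

For tilings with FLC, the local statement has the following global form.

\begin{corollary}\label{cor:global}
For every tiling $(T_i)$ with FLC there is an $\ep>0$ with the following property. If $(T_i+t_i)$ is a tiling and $\sup_i\|t_i\|<\ep$, then $(T_i+st_i)$ is a tiling for every $s\in\R$.
\end{corollary}

\begin{proof}
For a position $a_k$, apply Theorem~\ref{thm:linear} to the tiles with $\|a_i-a_k\|<5$, with $U=B(a_k,3)$ and $U'=B(a_k,2)$. Up to translation, only finitely many patches occur, so a common $\ep\in(0,1)$ can be used for all $k$. Under a perturbation of size less than $1$, no other tile meets $U$. Since the balls $B(a_k,2)$ cover $\R^d$, the function $h_s=\sum_i\1_{T_i+st_i}$ equals $1$ a.e.\ whenever $|s|\le1$.

Let $\varphi$ be a Schwartz function with compactly supported Fourier transform. It extends to an entire function on $\C^d$ which decreases rapidly, uniformly for bounded imaginary parts. As the $t_i$ are bounded,
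\[
s\mapsto\sum_i\int_{T_i}\varphi(x+st_i)\,dx
\]
is an entire function. For real $s$ its value is $\int h_s\varphi\,dx$, which equals $\int\varphi\,dx$ for $|s|\le1$, and hence for all $s\in\R$. Each $h_s$ is bounded and the functions $\varphi$ are dense in $L^1$, so $h_s=1$ a.e.
\end{proof}

\section{Fault lines}\label{sec:fault}

We use the notions of Subsection~\ref{sub:tilings}. The first two lemmas translate the failure of FLC into a differential equation for a nonconstant indicator function.

\begin{lemma}\label{lem:twoplates}
If the tiling $\cT$ does not have FLC, then there is a sorted convergent sequence of translates $\cT-x_n$ with at least two plates.
\end{lemma}

\begin{proof}
There are types $j,j'$ and pairs of different tiles $P_j+x_n$ and $P_{j'}+x_n+b_n$ in $\cT$, where the vectors $b_n$ are bounded and pairwise different. After passing to a subsequence, $b_n\to b$, and $\cT-x_n$ is convergent and sorted. The limit contains the tiles $P_j$ and $P_{j'}+b$. Their displacements $0$ and $b_n-b$ are different for large $n$.
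\end{proof}

\begin{lemma}\label{lem:annihilator}
For every $R>0$ there is a list $E$, depending only on $R$ and the prototiles, such that
\[
\partial_E\nabla\1_C=0\quad\text{in }B(0,R)
\]
for every plate $C$ of every sorted convergent sequence of tilings.
\end{lemma}

\begin{proof}
Fix a tiling $\cS$, and let $S_1,\dots,S_m$ be its tiles with position in $B(0,R+4)$. Theorem~\ref{thm:linear}, applied to these tiles with $U=B(0,R+2)$ and $U'=B(0,R+1)$, gives subspaces $L_1,\dots,L_k$ and a number $\ep$, which we take smaller than $\min\{1,\eta/2\}$.

Let $L$ be one of these subspaces. Put $i$ and $j$ in the same \emph{$L$-block} if $t_i=t_j$ for all $t\in L$. For an $L$-block $K$, let $t_K$ be this common value and $f_K=\sum_{i\in K}\1_{S_i}$. Choose $v\in L$ such that the $v_K$ are pairwise different. For small $s$ we have $\sum_K\tau_{sv_K}f_K=1$ in $U'$. Taking the gradient and differentiating at $s=0$ gives
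\[
\sum_K(\partial_{v_K})^j\,\nabla f_K=0\quad\text{in }U',\qquad j=0,1,2,\dots
\]
Hence $\sum_K\chi(\partial_{v_K})\nabla f_K=0$ for every polynomial $\chi$ whose coefficients are differential operators with constant coefficients. For a given block $K_0$, the choice $\chi(X)=\prod_{K\ne K_0}(X-\partial_{v_K})$ yields
\[
\prod_{K\ne K_0}\partial_{v_{K_0}-v_K}\,\nabla f_{K_0}=0\quad\text{in }U'.
\]
Concatenating these lists for all $L$ and $K_0$, we obtain a list $E(\cS)$ such that $\partial_{E(\cS)}\nabla f_K=0$ in $U'$ for all $L$ and all $L$-blocks $K$.

Let $\cN(\cS)$ be the set of tilings that contain tiles $S_1+z_1,\dots,S_m+z_m$, of the same types as $S_1,\dots,S_m$, with $z\in Z(U)$ and $\|z\|<\ep$. This is a neighbourhood of $\cS$, and $z$ is determined by the tiling since $\ep<\eta/2$. By compactness, the interiors of finitely many of these neighbourhoods cover the space of tilings. Let $E$ be the concatenation of the corresponding lists $E(\cS)$.

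Now let $\cT_n\to\cT$ be sorted, with $\cT$ in the interior of one of the selected sets $\cN(\cS)$. Let $z$ and $z^n$ be the parameters of $\cT$ and, for large $n$, of $\cT_n$. The displacement of $S_i+z_i$ is $z_i^n-z_i$. One of the subspaces $L$ contains infinitely many $z^n$, and hence also $z$. Since the sequence is sorted, tiles $S_i+z_i$ with indices in the same $L$-block belong to the same plate. In $B(0,R)$, the indicator function of a plate is therefore a sum of some of the functions $\tau_{z_K}f_K$. As $\|z\|<1$, the assertion follows.
\end{proof}

The length of the list $E$ may grow rapidly with $R$. The bound in the next lemma does not depend on it.

\begin{lemma}\label{lem:support}
Let $0<\rho<R$, and let $u$ be a distribution on $B(0,R)$ whose support meets $B(0,\rho)$. If $\partial_Eu=0$ for some list $E$, then $\supp u$ contains a segment of length $(R-\rho)/d$.
\end{lemma}

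\begin{proof}
For a linear subspace $V$, let $E\setminus V$ be the list of those vectors of $E$ that are not in $V$, and put $u_V=\partial_{E\setminus V}u$. Only finitely many different distributions arise in this way. Let $r(V)$ be the largest $r\in[0,R]$ such that $u_V=0$ in $B(0,r)$, and
\[
r_k=\min\{r(V):\dim V=k\},\qquad k=0,\dots,d.
\]
We have $r_0=R$ and $r_d\le\rho$, so $r_{k-1}-r_k\ge(R-\rho)/d$ for some $k\ge1$. Choose $V$ of dimension $k$ with $r(V)=r_k$. As $r_k<R$, there is a point $x\in\supp u_V$ with $\|x\|=r_k$.

For a unit vector $\xi\in V$ put $W=V\cap\xi^\perp$, and let $F_\xi$ be the list of the vectors of $E$ in $V\setminus W$. Then $\partial_{F_\xi}u_V=u_W=0$ in $B(0,r_{k-1})$. By Lemma~\ref{lem:elliptic}~(i), the intersection of $\supp u_V$ with the connected set $(x+V)\cap B(0,r_{k-1})$ is relatively open. It is also relatively closed and contains $x$, so it is the whole set. This set contains a segment of length $r_{k-1}-r_k$ with midpoint $x$, and $\supp u_V\subset\supp u$.
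\end{proof}

\begin{theorem}\label{thm:fault}
Let $\cT$ be a tiling of $\R^d$ by translates of finitely many bounded measurable sets of positive measure. If $\cT$ does not have FLC, then $d\ge2$ and the following two statements hold.
\begin{enumerate}
\item[(i)] The skeleton of $\cT$ contains arbitrarily long segments.
\item[(ii)] The skeleton of some tiling in the hull of $\cT$ contains a line.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cT-x_n\to(T_i)$ be the sequence from Lemma~\ref{lem:twoplates}, and let $C$ be one of its plates. There is a $\rho>0$ such that $\1_C$ is not a.e.\ constant in $B(0,\rho)$. For $d=1$, Lemma~\ref{lem:annihilator} would imply that $\1_C$ is a polynomial in $B(0,\rho)$, which is impossible. Thus $d\ge2$.

Let $u$ be a partial derivative of $\1_C$ whose support meets $B(0,\rho)$, and let $R>\rho$. By Lemmas~\ref{lem:annihilator} and~\ref{lem:support}, the set $B(0,R)\cap\supp u$ contains a segment $J$ of length $(R-\rho)/d$. Hence $J$ is covered by the boundaries $\partial T_i$ of finitely many tiles of the plate $C$. For large $n$, these tiles have a common displacement $t^n$, so $J+t^n$ lies in the skeleton of $\cT-x_n$. As $R$ was arbitrary, (i) follows.

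To prove (ii), take segments in the skeleton of $\cT$ whose lengths tend to infinity, and translate their midpoints to the origin. Along a subsequence, both the translated tilings and the directions of the segments converge. The boundaries of the prototiles are compact, so the limiting line lies in the skeleton of the limiting tiling.
\end{proof}

If finitely many closed sets cover a segment, then one of them contains a subsegment. Theorem~\ref{thm:fault} therefore gives the following criterion.

\begin{corollary}\label{cor:flc}
If $d=1$, or if none of the sets $\partial P_1,\dots,\partial P_p$ contains a segment, then every tiling by translates of $P_1,\dots,P_p$ has FLC.
\end{corollary}

\section{Self-affine tilings}\label{sec:selfaffine}

Let $Q$ be a linear map of $\R^d$ whose eigenvalues all have modulus larger than $1$. Assume that every set $QP_j$ is tiled by a patch $\omega(P_j)$, and extend $\omega$ to tiles and tilings by $\omega(P_j+a)=\omega(P_j)+Qa$. A tiling with $\omega(\cT)=\cT$ will be called \emph{self-affine with expansion $Q$}. We assume neither primitivity nor repetitivity.

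\begin{theorem}\label{thm:selfaffine}
Let $\cT$ be a self-affine tiling with expansion $Q$. If no power $Q^k$, $k\ge1$, has an invariant subspace other than $\{0\}$ and $\R^d$, then $\cT$ has FLC.
\end{theorem}

\begin{proof}
Assume that $\cT$ does not have FLC. Let $C$ be a plate of the sequence $\cT-x_n$ from Lemma~\ref{lem:twoplates}, and choose $\rho$ such that $\1_C$ is not a.e.\ constant in $B(0,\rho)$. There is an $R$ with $Q^{-k}B(0,\rho)\subset B(0,R)$ for all $k\ge0$. Let $E$ be the list of Lemma~\ref{lem:annihilator} for this $R$.

Fix $k\ge0$. We have $\cT-x_n=\omega^k(\cT-Q^{-k}x_n)$. Along a subsequence, $\cT-Q^{-k}x_n$ converges to a tiling $\cS$, and the limit of $\cT-x_n$ is then $\omega^k(\cS)$. If a tile $S$ of $\cS$ has the displacements $t^n$, then all tiles of $\omega^k(S)$ have the displacements $Q^kt^n$. Hence the subsequence converging to $\cS$ is sorted, and $Q^{-k}C$ is one of its plates. Lemma~\ref{lem:annihilator} and a change of variables give
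\begin{equation}\label{eq:Qk}
\partial_{Q^kE}\nabla\1_C=0\quad\text{in }B(0,\rho),\qquad k=0,1,2,\dots
\end{equation}
Consider the set
\[
H=\Big\{\xi\in\R^d:\ \prod_{e\in E}\langle Q^ke,\xi\rangle=0\text{ for all }k\ge0\Big\}.
\]
Suppose that $H$ contains no unit vector. For each unit vector $\xi$, choose $k$ such that the above product is nonzero, and let $F_\xi$ be the list $Q^kE$ extended by $\xi$. By \eqref{eq:Qk} and Lemma~\ref{lem:elliptic}~(ii) with $V=\R^d$, the function $\1_C$ is a.e.\ constant in $B(0,\rho)$, a contradiction.

Thus $H$ contains a nonzero vector. It is an intersection of finite unions of hyperplanes, and by Hilbert's basis theorem finitely many of them suffice. So $H$ is a finite union of proper subspaces. The transpose $Q^\top$ is invertible and maps $H$ into itself, and it therefore permutes those of the subspaces that have maximal dimension. One of these is invariant under a power of $Q^\top$. Its orthogonal complement is a nontrivial invariant subspace of the same power of $Q$, contrary to the assumption.
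\end{proof}

\section{Tilings by congruent copies}\label{sec:rot}

In this section, the finitely many prototiles are nonempty compact sets that are the closures of their interiors. A tiling is a covering of $\R^d$ by congruent copies of the prototiles with pairwise disjoint interiors. It has \emph{FLC up to congruence} if for every $R$ it contains only finitely many congruence classes of patches of diameter at most $R$.

A \emph{Killing field} is a vector field $X(x)=Mx+b$ with a skew-symmetric matrix $M$. Its flow $e^{sX}$ consists of isometries. An \emph{orbit arc} is a set $\{e^{sX}x:|s|\le s_0\}$ with $s_0>0$ and $X(x)\ne0$. In $\R^3$, the orbit arcs are the segments and the arcs of circles and of circular helices.

The method of Section~\ref{sec:functions} relies on commutativity, and we use distance functions instead. Let $A$ be closed and $\delta=\dist(\cdot,A)$. If $\delta$ is differentiable at $y\notin A$, then $y-\delta(y)\nabla\delta(y)$ is the unique point of $A$ nearest to $y$. Moreover, $\nabla\delta$ is continuous relative to the set of these points $y$; see \cite[Theorem~4.8]{Federer59}.

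\begin{theorem}\label{thm:rot}
If a tiling does not have FLC up to congruence, then the boundary of one of its tiles contains an orbit arc.
\end{theorem}

\begin{proof}
Take a sequence of pairwise non-congruent patches of diameter at most $R$. For each $n$, translate the tiling so that the $n$th patch contains the origin, and consider the tiles that meet $B(0,R+2)$. Their number is bounded. After passing to a subsequence, we can write them as $g_1^nT_1,\dots,g_m^nT_m$, with fixed sets $T_i$ and isometries $g_i^n\to\mathrm{id}$, such that the $n$th patch corresponds to a fixed index set $I\ni1$. We may also assume that there is a set $K\ni1$ with $g_i^n=g_1^n$ for $i\in K$ and $g_i^n\ne g_1^n$ for $i\notin K$.

Applying $(g_1^n)^{-1}$, we achieve $g_i^n=\mathrm{id}$ for $i\in K$. For large $n$, the tiles still cover $U=B(0,R+1)$. The sets $T_i$, $i\in I$, are contained in $U$, and $I\not\subset K$ as the patches are non-congruent. Put
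\[
C=\bigcup_{i\in K}T_i,\qquad A=\bigcup_{i\notin K}T_i,\qquad A_n=\bigcup_{i\notin K}g_i^nT_i.
\]
The tiles are the closures of their pairwise disjoint interiors. Hence $A_n\cap U=U\cap\cl(U\setminus C)$, which does not depend on $n$. Since $A_n\to A$ in the Hausdorff metric, we get
\begin{equation}\label{eq:An}
A_n\cap U=A\cap U=U\cap\cl(U\setminus C)
\end{equation}
for large $n$. In particular, both $U\cap A$ and $U\setminus A$ have interior points.

For $i\notin K$ and large $n$, write $g_i^n=e^{s_i^nX_i^n}$ with $0<s_i^n\to0$ and Killing fields $X_i^n$ of norm one. We may assume that $X_i^n\to X_i\ne0$. The zero set of $X_i$ is empty or an affine subspace of codimension at least two. If $N$ is the union of these zero sets, then $U\setminus N$ is connected and dense in $U$, so it contains a point $x_0\in\partial A$. Choose $r>0$ with $B(x_0,3r)\subset U\setminus N$, and let $\Omega$ be the nonempty open set $B(x_0,r)\setminus A$. With $\delta=\dist(\cdot,A)$ and $\delta_i=\dist(\cdot,T_i)$, relation \eqref{eq:An} implies
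\begin{equation}\label{eq:min}
\delta(y)=\min_{i\notin K}\delta_i\big((g_i^n)^{-1}y\big),\qquad y\in\Omega.
\end{equation}

Let $\Omega'$ be the set of points of $\Omega$ at which $\delta$ is differentiable; it has full measure in $\Omega$. Let $y\in\Omega'$, and let $x$ be its nearest point in $A$. Some index $i$ attains the minimum in \eqref{eq:min} for infinitely many $n$. In the limit we get $\delta_i(y)=\delta(y)$, and so $x\in T_i$. The inequalities $\delta\le\delta_i\le\|\cdot-x\|$ are equalities at $y$, so $\delta_i$ is differentiable at $y$ with gradient $\nabla\delta(y)$. Dividing the equation $\delta_i((g_i^n)^{-1}y)-\delta_i(y)=0$ by $s_i^n$ and passing to the limit, we obtain
\begin{equation}\label{eq:tangent}
\langle X_i(y),\nabla\delta(y)\rangle=0.
\end{equation}

For each $i\notin K$, the set of $y\in\Omega'$ satisfying \eqref{eq:tangent} is relatively closed in $\Omega'$, and these finitely many sets cover $\Omega'$. One of them is dense in some ball in $\Omega$, so \eqref{eq:tangent} holds almost everywhere in that ball with a fixed field $X=X_i$. The function $\delta$ is Lipschitz and the flow of $X$ preserves volume. By Fubini's theorem and continuity, $\delta\circ e^{sX}=\delta$ in a smaller ball $\Omega_0$ for all small $s$.

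Take $y\in\Omega_0\cap\Omega'$, with nearest point $x\in B(x_0,2r)$. For small $s$, the function $\delta$ is differentiable at $e^{sX}y$, and the formula for the nearest point shows that $e^{sX}x$ is the point of $A$ nearest to $e^{sX}y$. As $x\notin N$, these points form an orbit arc in $\partial A\subset\bigcup_i\partial T_i$. One of the closed sets $\partial T_i$ contains a subarc, and $T_i$ is congruent to a tile of the given tiling.
\end{proof}

\begin{corollary}\label{cor:rot}
Assume that a similarity $\phi$ of ratio larger than $1$ maps every tile of $\cT$ onto a union of tiles of $\cT$. If $\cT$ does not have FLC up to congruence, then a sequence of translates of $\cT$ converges, tile by tile in the Hausdorff metric, to a tiling whose skeleton contains a line.
\end{corollary}

\begin{proof}
The skeleton of $\cT$ is mapped into itself by $\phi$, and it contains an orbit arc $\gamma$ by Theorem~\ref{thm:rot}. The lengths of the arcs $\phi^n\gamma$ tend to infinity and their curvatures tend to zero. We translate their midpoints to the origin. Along a subsequence, the translated arcs converge to a line and the translated tilings converge as well. The skeleton of the limit contains this line.
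\end{proof}

\section{Examples}\label{sec:examples}

\paragraph{Example 1}
Several subspaces may be needed in Theorem~\ref{thm:linear}. In the standard tiling of the plane by unit squares, we can shift one row horizontally or one column vertically. Doing both at the same time opens a hole where they cross, so $Z(U)$ is not closed under addition near the origin.

The assumption in Proposition~\ref{prop:span} that the functions are integer-valued cannot be dropped. Let $d=1$, and let $f_1,\dots,f_5$ agree with $x^2$, $-2x^2$, $x^2$, $x$ and $-x$ on $(-2,2)$. For $\|t\|<1$, we have $\sum_i\tau_{t_i}f_i=0$ in $(-1,1)$ if and only if
\[
t_1+t_3=2t_2\qquad\text{and}\qquad t_4-t_5=2(t_1-t_2)^2.
\]
Near the origin, this set is not a finite union of linear subspaces.

\paragraph{Example 2}
The line in Theorem~\ref{thm:fault} cannot be replaced by a plane when $d=3$. Let $D\subset\R^2$ be obtained from the unit square by replacing its sides with shallow circular arcs, opposite arcs being translates of each other. The sets $D+k$, $k\in\Z^2$, tile the plane. Put
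\[
P=\{(y,z)\in D\times\R:\ \|y\|^2\le z\le\|y\|^2+1\}.
\]
For arbitrary real numbers $h_k$, the sets $P+(k,h_k+l)$ with $k\in\Z^2$ and $l\in\Z$ tile $\R^3$. If $h_k=\sqrt2\,k_1^2$, then the offsets between adjacent columns take infinitely many values modulo $1$, so the tiling does not have FLC. Its skeleton contains the vertical lines through the points of $\partial D$. However, $\partial P$ consists of pieces of circular cylinders and paraboloids. Hence no tiling by copies of $P$ has a two-dimensional flat disc in its skeleton.

\paragraph{Example 3}
If rotations are allowed, then tiles can slide along orbits that are neither lines nor circles. Identify $\R^3$ with $\C\times\R$ and put
\[
P_1=\{(e^{iz}y,z):\ |y-1|\le\tfrac12,\ 0\le z\le2\pi\}.
\]
Let $P_2$ be the closure of $([-2,2]^2\times[0,2\pi])\setminus P_1$. The translates of $P_1$ and $P_2$ by the lattice $4\Z^2\times2\pi\Z$ form a tiling. In each column, the union of the copies of $P_1$ is invariant under the screw motions about the axis of the column, given by $(y,z)\mapsto(e^{is}y,z+s)$ for the central one. It can therefore be moved while all other tiles remain fixed. Using infinitely many different values of $s\in(0,1)$ in different columns, we obtain a tiling without FLC up to congruence.

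\end{document}
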